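\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{assumption}[thrm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\hphi{\widehat{\phi}_0}

\begin{document}

\title{A short proof of the strong law of large numbers for supercritical superprocesses under a second moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical superprocess whose spatial motion is a Hunt process with Hilbert--Schmidt transition operators and whose branching mechanism has bounded second moments. Let $\lambda_0>0$, $\phi_0$ and $\hphi$ be the principal eigenvalue and eigenfunctions of its mean semigroup. Chen, Ren, Song and Zhang proved that, almost surely and simultaneously for all almost everywhere continuous bounded $f$ dominated by a multiple of $\phi_0$,
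$$
\lim_{t\to\infty}e^{-\lambda_0t}\la f,X_t\ra=W_\infty\int_E f\,\hphi\,dm,
$$
where $W_\infty$ is the limit of the martingale $e^{-\lambda_0t}\la\phi_0,X_t\ra$. We give a short proof of this theorem. It rests on one application of Doob's inequality to a finite sum of martingale differences, and uses no martingale measures and no resolvents. It also shows that the uniform continuity assumption on the $\phi_0$-transformed semigroup in the original theorem can be dropped.
\end{abstract}

\section{Introduction}

Laws of large numbers for superprocesses began with weak limit theorems for superdiffusions \cite{ET,EW}. The first strong law is due to Chen, Ren and Wang \cite{CRW}, for symmetric Hunt processes as spatial motions. Strong laws for superdiffusions followed in \cite{LRS,EKW}. Chen, Ren, Song and Zhang \cite{CRSZ} then treated motions that may be both discontinuous and non-symmetric, under a second moment condition. Later work on symmetric motions weakened the moment condition \cite{CRY,PY} and allowed non-local branching \cite{PY}.

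The hard part of these strong laws is to control the process between lattice times. In \cite{CRW} this is done with an It\^o formula for superprocesses. The papers \cite{LRS,EKW,CRSZ,PY} approximate the test function by resolvents. When the motion has jumps, \cite{CRSZ,CRY,PY} all add a continuity hypothesis on the transformed semigroup; in \cite{CRSZ,PY} it is condition \eqref{Feller} below.

The aim of this paper is to prove the main theorem of \cite{CRSZ} by elementary means. We replace the test function $f$ by its discounted expected infimum $f_\delta$ along a path of duration $\delta$. These functions produce a submartingale lying below $e^{-\lambda_0t}\la f,X_t\ra$. We start the submartingale at time $r$ and follow it until time $2r+\delta$. By time $r$ the population is large, so the martingale part is exponentially small. Between times $r$ and $2r$ the mean semigroup forgets the spatial distribution of $X_r$. This bounds $\la f,X_t\ra$ from below on the whole interval $[2r,2r+\delta]$ in one step. The convergence $f_\delta\to f$ is needed only pointwise, which is why \eqref{Feller} plays no role.

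Several ingredients are borrowed. Asmussen and Hering \cite{AH} handled continuous time for branching diffusions by counting only the particles whose descendants stay in a given set for a short time, and they turned the resulting lower bounds into limits with the martingale $W$. Our $f_\delta$ is a first moment version of their device. Conditioning on a time proportional to $t$ appears in \cite{EHK}. Decompositions into discrete martingale differences are used for particle systems in \cite{BBC}. Maximal inequalities for the martingales $\la T_{u-t}f,X_t\ra$, with $T_t$ the mean semigroup, are used in \cite{CRSZ}, and the final weak convergence step is as in that paper. What is new, as far as we know, is the one-sided estimate of Lemma \ref{lem:max} and the resulting removal of \eqref{Feller}.

\subsection{Spatial process}

The setting is that of \cite{CRSZ}. Let $(E,d)$ be a locally compact separable metric space, and let $m$ be a $\sigma$-finite Borel measure on it with full support. Let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process on $E$ with cemetery $\partial$, where all functions are taken to vanish. Its semigroup $P_t$ is assumed to have a density $p(t,x,y)$ with respect to $m$ that is strictly positive and continuous in $(x,y)$ for each $t>0$. Put
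$$
a_t(x):=\int_E p(t,x,y)^2\,m(dy),\qquad \widehat a_t(x):=\int_E p(t,y,x)^2\,m(dy).
$$

\begin{assumption}\label{assum}
\begin{itemize}
\item[\rm(a)] $\int_E p(t,y,x)\,m(dy)\le1$ for all $t>0$ and $x\in E$.
\item[\rm(b)] For each $t>0$, the functions $a_t$ and $\widehat a_t$ are continuous and belong to $L^1(E;m)$.
\item[\rm(c)] For some $t_0>0$, the functions $a_{t_0}$ and $\widehat a_{t_0}$ belong to $L^2(E;m)$.
\end{itemize}
\end{assumption}

By (a), $P_t$ is a contraction on $L^2(E;m)$. We write $\la f,g\ra_m:=\int_E fg\,dm$ and $\la f,\mu\ra:=\int_E f\,d\mu$, and $\|\cdot\|_2$ is the norm of $L^2(E;m)$.

\subsection{Superprocesses}

Let $\beta\ge0$, $b\ge0$ and $a$ be bounded Borel functions on $E$. Let $n$ be a kernel from $E$ to $(0,\infty)$ with $\sup_x\int y^2\,n(x,dy)<\infty$, and set
$$
\psi(x,z):=-a(x)z+b(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,n(x,dy).
$$
The superprocess $X=\{\Omega,\mathcal G,\mathcal G_t,X_t,\P_\mu\}$ is the Markov process in the space $\mathcal M_F(E)$ of finite measures such that $\E_\mu e^{-\la g,X_t\ra}=e^{-\la u_g(\cdot,t),\mu\ra}$ for bounded Borel $g\ge0$. Here $u_g$ is the nonnegative locally bounded solution of
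$$
u_g(x,t)+\Pi_x\int_0^t\beta(\xi_s)\,\psi\big(\xi_s,u_g(\xi_s,t-s)\big)\,ds=\Pi_x g(\xi_t).
$$
As in \cite{CRSZ}, we work with a Hunt realization for the weak topology \cite[Theorem 5.12]{Li}. The only path property we use is that $t\mapsto\la f,X_t\ra$ is right continuous for bounded continuous $f$.

Put $\alpha:=\beta a$ and $A:=\beta\,\big(2b+\int y^2\,n(\cdot,dy)\big)$, and choose $K$ with $|\alpha|+A\le K$. Define
$$
T_tg(x):=\Pi_x\Big[e^{\int_0^t\alpha(\xi_s)\,ds}g(\xi_t)\Big].
$$
For every $\mu\in\mathcal M_F(E)$ and bounded Borel $g\ge0$, the standard moment formulas \cite[Chapter 2]{Li} read
\begin{equation}\label{moments}
\E_\mu\la g,X_t\ra=\la T_tg,\mu\ra,\qquad
{\rm Var}_\mu\la g,X_t\ra=\int_0^t\big\la T_v[A\,(T_{t-v}g)^2],\mu\big\ra\,dv.
\end{equation}
The first formula extends to all Borel $g\ge0$ by monotone convergence.

Since $|\alpha|\le K$, the operator $T_t$ has a density $q$ with
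\begin{equation}\label{comp}
e^{-Kt}p(t,x,y)\le q(t,x,y)\le e^{Kt}p(t,x,y).
\end{equation}
Thus $T_t$ is a Hilbert--Schmidt operator with a strictly positive kernel. Let $\lambda_0$ be the principal eigenvalue of its generator, and let $\phi_0,\hphi\in L^2(E;m)$ be the right and left eigenfunctions given by Jentzsch's theorem (\cite[Theorem V.6.6]{Sch}; see \cite[Section 1.2]{CRSZ}). They are continuous and strictly positive, and for $t\ge0$ and $g\in L^2(E;m)$,
\begin{equation}\label{eigen}
T_t\phi_0=e^{\lambda_0t}\phi_0,\qquad
\la T_tg,\hphi\ra_m=e^{\lambda_0t}\la g,\hphi\ra_m,\qquad
\|\phi_0\|_2=\la\phi_0,\hphi\ra_m=1.
\end{equation}
Throughout, $X$ is supercritical: $\lambda_0>0$.

If $\mu$ has compact support, then $W_t:=e^{-\lambda_0t}\la\phi_0,X_t\ra$ is a nonnegative $\P_\mu$-martingale. Hence it converges almost surely, along rational times, to the finite limit $W_\infty:=\limsup_{t\to\infty,\,t\in\Q}W_t$. The case $f=\phi_0$ of the theorem below shows that $W_\infty$ is also the limit along all times.

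\subsection{Main result}

\begin{thrm}\label{main}
Let Assumption \ref{assum} hold. There is an event $\Omega_0$, with $\P_\mu(\Omega_0)=1$ for every compactly supported $\mu\in\mathcal M_F(E)$, that has the following property. If $\omega\in\Omega_0$, and $f$ is a Borel function such that $|f|\le c\phi_0$ for some $c>0$ and $f$ is continuous at $m$-almost every point, then
$$
\lim_{t\to\infty}e^{-\lambda_0t}\la f,X_t\ra(\omega)=W_\infty(\omega)\int_E f(y)\hphi(y)\,m(dy).
$$
\end{thrm}

\begin{remark}
(1) Theorem \ref{main} contains the main theorem of \cite{CRSZ} (Theorem 1.4 there), where initial measures also have compact support by convention. That theorem requires in addition that $f$ be bounded and that
\begin{equation}\label{Feller}
\lim_{t\to0}\big\|e^{-\lambda_0t}\phi_0^{-1}T_t(\phi_0h)-h\big\|_\infty=0\qquad\text{for all }h\in C_0(E),
\end{equation}
where $C_0(E)$ denotes the continuous functions vanishing at infinity. Example \ref{ex:star} shows that \eqref{Feller} does not follow from Assumption \ref{assum}.

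(2) The proof in \cite{CRSZ} uses a pointwise spectral estimate for $q$, a variance estimate for centered test functions, the martingale measure of $X$, a stochastic Fubini theorem, and path regularity and a strong law for resolvent functionals. None of these is needed here. Besides \eqref{moments}--\eqref{eigen}, we use only textbook facts: the spectral theory of compact operators, Doob's inequality in discrete time, and the portmanteau theorem.

(3) We do not reprove the auxiliary strong law for resolvents in \cite[Theorem 1.2]{CRSZ}. Nor do we address the weaker moment conditions of \cite{CRY,PY}.
\end{remark}

\section{Preliminaries}

From now on $\mu\in\mathcal M_F(E)$ has compact support, and $C$ denotes finite constants that depend only on $\mu$ and the parameters of $X$. We normalize by setting
$$
S_t:=e^{-\lambda_0t}T_t,\qquad Z_t:=e^{-\lambda_0t}X_t.
$$
Then $S_t\phi_0=\phi_0$ and $W_t=\la\phi_0,Z_t\ra$. By \eqref{moments} and the Markov property,
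\begin{equation}\label{markov}
\E_\mu\big[\la g,Z_t\ra\,\big|\,\mathcal G_s\big]=\la S_{t-s}g,Z_s\ra,\qquad s\le t,\quad g\ge0.
\end{equation}
By \eqref{comp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|S_tg(x)|\le e^{Kt}a_t(x)^{1/2}\|g\|_2,\qquad t>0.
\end{equation}
Taking $g=\phi_0$ and $t=t_0$, we see from Assumption \ref{assum}(c) that $\phi_0^2\in L^2(E;m)$.

\subsection{Moment estimates}

The first lemma is the usual Perron--Frobenius argument.

\begin{lemma}\label{lem:first}
There is $\gamma>0$ such that, for every Borel $g\in L^2(E;m)$,
\begin{align}
\big\|S_tg-\la g,\hphi\ra_m\phi_0\big\|_2&\le Ce^{-\gamma t}\|g\|_2, && t\ge0,\label{gap}\\
\E_\mu\la|g|,Z_t\ra&\le C\|g\|_2, && t\ge1.\label{mean}
\end{align}
\end{lemma}

\begin{proof}
Let $H$ be the closed subspace $\{g:\int g\hphi\,dm=0\}$ of complex $L^2(E;m)$. By \eqref{eigen}, it is invariant under every $S_t$. Suppose that $S_1g=zg$ with $0\ne g\in H$. Since $\hphi>0$, the function $g$ is not a constant multiple of $|g|$. Since $q>0$, it follows that $|S_1g|<S_1|g|$ everywhere. Hence
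$$
|z|\,\la|g|,\hphi\ra_m<\la S_1|g|,\hphi\ra_m=\la|g|,\hphi\ra_m,
$$
and so $|z|<1$. The nonzero spectrum of a compact operator consists of eigenvalues, so $S_1|_H$ has spectral radius less than $1$. The spectral radius formula and the bound $\sup_{t\le1}\|S_t\|\le e^K$ give $\|S_t|_H\|\le Ce^{-\gamma t}$. Applying this to $g-\la g,\hphi\ra_m\phi_0\in H$ proves \eqref{gap}.

In particular $\sup_t\|S_t\|<\infty$. The continuous function $a_1$ is bounded on the support of $\mu$, so \eqref{CS} gives, for $t\ge1$,
\[
\E_\mu\la|g|,Z_t\ra=\la S_1S_{t-1}|g|,\mu\ra\le e^K\la a_1^{1/2},\mu\ra\,\big\|S_{t-1}|g|\big\|_2\le C\|g\|_2.\qedhere
\]
\end{proof}

The second lemma gives a variance bound that is uniform in the test function and additive in time.

\begin{lemma}\label{lem:second}
If $g$ is a bounded Borel function with $0\le g\le\phi_0$, and $1\le s\le t$, then
$$
\E_\mu\Big[\big(\la g,Z_t\ra-\la S_{t-s}g,Z_s\ra\big)^2\Big]\le C\int_s^te^{-\lambda_0v}\,dv.
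$$
\end{lemma}

\begin{proof}
Condition on $\mathcal G_s$ and use both formulas in \eqref{moments}. Since $T_{t-v}g\le e^{\lambda_0(t-v)}\phi_0$, the left side equals
$$
e^{-2\lambda_0t}\int_s^t\big\la T_v[A\,(T_{t-v}g)^2],\mu\big\ra\,dv
\le K\int_s^te^{-\lambda_0v}\,\E_\mu\la\phi_0^2,Z_v\ra\,dv.
$$
Now apply \eqref{mean} to $\phi_0^2\in L^2(E;m)$.
\end{proof}

\subsection{Lower approximation of test functions}

For a bounded continuous function $f\ge0$ on $E$ and $s\ge0$, define
$$
f_s(x):=e^{-(K+\lambda_0)s}\,\Pi_x\Big[\inf_{0\le v\le s}f(\xi_v)\Big].
$$
The path $v\mapsto f(\xi_v)$ is right continuous. So the infimum may be taken over a countable set of times, and $f_s$ is Borel.

\begin{lemma}\label{lem:env}
We have $0\le f_s\le f$, and $f_s\to f$ pointwise as $s\downarrow0$. Moreover,
\begin{equation}\label{sub}
f_{s+h}\le S_hf_s\qquad\text{for all }s,h\ge0.
\end{equation}
\end{lemma}

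\begin{proof}
The first two claims follow from $\xi_0=x$ under $\Pi_x$, right continuity and bounded convergence. For the third, discard the times $v<h$ from the infimum defining $f_{s+h}$. The Markov property and \eqref{comp} then give $f_{s+h}\le e^{-(K+\lambda_0)h}P_hf_s\le S_hf_s$.
\end{proof}

\section{Strong law of large numbers}

The following one-sided estimate is the heart of the proof.

\begin{lemma}\label{lem:max}
Let $f$ be bounded and continuous with $0\le f\le\phi_0$. For $\delta>0$ and $r\ge1$, put
$$
\Delta_r:=\sup_{2r\le t\le2r+\delta}\big(\la S_rf_\delta,Z_r\ra-\la f,Z_t\ra\big)^+.
$$
Then $\E_\mu\Delta_r^2\le Ce^{-\lambda_0r}$.
\end{lemma}

\begin{proof}
Let $s_0=r$, and let $2r=s_1<\dots<s_N=2r+\delta$ be a partition. Set
$$
g_0:=S_rf_\delta,\qquad g_j:=f_{2r+\delta-s_j}\quad(1\le j\le N).
$$
Then $g_{j-1}\le S_{s_j-s_{j-1}}g_j$. This is an equality for $j=1$, and it is \eqref{sub} for $j\ge2$. Hence the random variables
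$$
D_j:=\la g_j,Z_{s_j}\ra-\la S_{s_j-s_{j-1}}g_j,Z_{s_{j-1}}\ra
$$
satisfy $D_j\le\la g_j,Z_{s_j}\ra-\la g_{j-1},Z_{s_{j-1}}\ra$. Summing over $j\le k$ and using $g_k\le f$, we obtain
$$
\la S_rf_\delta,Z_r\ra-\la f,Z_{s_k}\ra\le-(D_1+\dots+D_k),\qquad1\le k\le N.
$$
By \eqref{markov}, the $D_j$ are martingale differences. Doob's inequality and Lemma \ref{lem:second} give
$$
\E_\mu\max_{k\le N}(D_1+\dots+D_k)^2\le4\sum_{j=1}^N\E_\mu D_j^2\le C\int_r^\infty e^{-\lambda_0v}\,dv.
$$
This bound does not depend on the partition. Let the partition run through the dyadic subdivisions of $[2r,2r+\delta]$. The right continuity of $t\mapsto\la f,Z_t\ra$ and monotone convergence finish the proof.
\end{proof}

\begin{prop}\label{prop:lower}
If $f$ is bounded and continuous with $0\le f\le\phi_0$, then
\begin{equation}\label{lower}
\liminf_{t\to\infty}\la f,Z_t\ra\ge\la f,\hphi\ra_mW_\infty,\qquad\P_\mu\text{-a.s.}
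\end{equation}
\end{prop}

\begin{proof}
Fix a rational $\delta>0$. For $r\ge1$, put $R_r:=\big\la\,|S_rf_\delta-\la f_\delta,\hphi\ra_m\phi_0|,Z_r\big\ra$. By the definitions of $R_r$ and $\Delta_r$,
$$
\inf_{2r\le t\le2r+\delta}\la f,Z_t\ra\ge\la f_\delta,\hphi\ra_mW_r-R_r-\Delta_r.
$$
Since $\|f_\delta\|_2\le1$, \eqref{mean} and \eqref{gap} give $\E_\mu R_r\le Ce^{-\gamma r}$. Lemma \ref{lem:max} gives $\E_\mu\Delta_r\le Ce^{-\lambda_0r/2}$. Both bounds are summable along $r=k\delta/2$, $k\in\mathbb N$, so $R_r+\Delta_r\to0$ almost surely along this sequence. The corresponding intervals $[k\delta,(k+1)\delta]$ cover all large times. Therefore
$$
\liminf_{t\to\infty}\la f,Z_t\ra\ge\la f_\delta,\hphi\ra_mW_\infty,\qquad\P_\mu\text{-a.s.}
$$
Let $\delta\downarrow0$ along a sequence. By Lemma \ref{lem:env} and dominated convergence, $\la f_\delta,\hphi\ra_m\to\la f,\hphi\ra_m$.
\end{proof}

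\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal U$ be a countable base of $E$ that is closed under finite unions. For $U\in\mathcal U$ and $k\in\mathbb N$, put
$$
h_{U,k}(x):=\min\{\phi_0(x),\,k,\,k\,d(x,E\setminus U)\},
$$
with $d(x,\emptyset)=\infty$. These functions are bounded and continuous, and $h_{U,k}\uparrow\phi_01_U$ as $k\to\infty$. Let $\Omega_0$ be the event that $W_t\to W_\infty<\infty$ along rational times and that the inequality in \eqref{lower} holds for every $h_{U,k}$. This event does not depend on $\mu$, and $\P_\mu(\Omega_0)=1$ by Proposition \ref{prop:lower}.

Fix $\omega\in\Omega_0$, and consider the measures
$$
\nu_t(dx):=\phi_0(x)Z_t(dx),\qquad\nu(dx):=W_\infty\,\phi_0(x)\hphi(x)\,m(dx).
$$
Letting $k\to\infty$ in \eqref{lower} gives $\liminf_t\nu_t(U)\ge\nu(U)$ for $U\in\mathcal U$. Every nonempty open set is an increasing union of members of $\mathcal U$, so the same inequality holds for all open sets. On the other hand, by right continuity,
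$$
\nu_t(E)=\sup_k\la\phi_0\wedge k,Z_t\ra\le\sup_{s>t,\,s\in\Q}W_s,
$$
so $\limsup_t\nu_t(E)\le W_\infty=\nu(E)$.

By the portmanteau theorem for finite measures, $\la g,\nu_t\ra\to\la g,\nu\ra$ for every bounded Borel $g$ that is continuous at $\nu$-almost every point. If $f$ is as in the theorem, then $g=f/\phi_0$ is such a function, because $\phi_0$ is continuous and strictly positive and $\nu\ll m$. This is the asserted limit.
\end{proof}

\section{Examples}

Theorem \ref{main} applies wherever \cite[Theorem 1.4]{CRSZ} does. The two examples below show what is gained by dropping \eqref{Feller}.

\begin{example}[Bounded densities]
Suppose that $m(E)<\infty$, that Assumption \ref{assum}(a) holds, and that each $p(t,\cdot,\cdot)$ is bounded, continuous and strictly positive. Then $a_t$ and $\widehat a_t$ are bounded, and they are continuous by dominated convergence. So Assumption \ref{assum} holds, and Theorem \ref{main} applies whenever $\lambda_0>0$. This covers the killed processes in \cite[Examples 4.4, 4.5, 4.7 and 4.8]{CRSZ}. The sharp boundary estimates of the heat kernel, used there to check \eqref{Feller}, are no longer required.
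\end{example}

\begin{example}[A motion for which \eqref{Feller} fails]\label{ex:star}
Let $E=\{0,1,2,\dots\}$ with the discrete topology, and let $m(\{k\})=2^{-k}$. For each $k\ge1$, let $\xi$ jump from $k$ to $0$ at rate $k$, and from $0$ to $k$ at rate $k2^{-k}$. The total rate of leaving $0$ is $2$, so the chain does not explode. It is an irreducible $m$-symmetric Hunt process, and Assumption \ref{assum}(a) holds. Decomposing at the last jump gives, for $k\ge1$,
$$
\Pi_k(\xi_t=k)\le e^{-kt}+\int_0^tk2^{-k}e^{-k(t-s)}\,ds\le e^{-kt}+2^{-k}.
$$
Hence $a_t(k)=\widehat a_t(k)=p(2t,k,k)\le2^ke^{-2kt}+1$ for all $k\ge0$. This function is $m$-integrable for every $t>0$ and bounded for $t=1$, so Assumption \ref{assum} holds.

Let $\alpha$ be a positive constant. Then $\lambda_0=\alpha$, the function $\phi_0$ is constant, and Theorem \ref{main} applies. The semigroup in \eqref{Feller} is $P_t$ itself. For $h=1_{\{0\}}\in C_0(E)$ and $k\ge1$, we have $P_th(k)\ge(1-e^{-kt})e^{-2t}$. Letting $k\to\infty$ gives $\|P_th-h\|_\infty\ge e^{-2t}$ for all $t>0$, so \eqref{Feller} fails.
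\end{example}

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{36} (1976), 195--212.

\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.

\bibitem{CRSZ} Z.-Q. Chen, Y.-X. Ren, R. Song and R. Zhang. Strong law of large numbers for supercritical superprocesses under second moment condition. \emph{Front. Math. China} \textbf{10} (2015), 807--838. Numbering refers to arXiv:1502.01426.

\bibitem{CRW} Z.-Q. Chen, Y.-X. Ren and H. Wang. An almost sure scaling limit theorem for Dawson--Watanabe superprocesses. \emph{J. Funct. Anal.} \textbf{254} (2008), 1988--2019.

\bibitem{CRY} Z.-Q. Chen, Y.-X. Ren and T. Yang. Skeleton decomposition and law of large numbers for supercritical superprocesses. \emph{Acta Appl. Math.} \textbf{159} (2019), 225--285. arXiv:1709.00847.

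\bibitem{EKW} M. Eckhoff, A. E. Kyprianou and M. Winkel. Spines, skeletons and the strong law of large numbers for superdiffusions. \emph{Ann. Probab.} \textbf{43} (2015), 2545--2610.

\bibitem{EHK} J. Engl\"ander, S. C. Harris and A. E. Kyprianou. Strong law of large numbers for branching diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} (2010), 279--298.

\bibitem{ET} J. Engl\"ander and D. Turaev. A scaling limit theorem for a class of superdiffusions. \emph{Ann. Probab.} \textbf{30} (2002), 683--722.

\bibitem{EW} J. Engl\"ander and A. Winter. Law of large numbers for a class of superdiffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{42} (2006), 171--185.

\bibitem{Li} Z. Li. \emph{Measure-Valued Branching Markov Processes}. Springer, Heidelberg, 2011.

\bibitem{LRS} R.-L. Liu, Y.-X. Ren and R. Song. Strong law of large numbers for a class of superdiffusions. \emph{Acta Appl. Math.} \textbf{123} (2013), 73--97.

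\bibitem{PY} S. Palau and T. Yang. Law of large numbers for supercritical superprocesses with non-local branching. \emph{Stochastic Process. Appl.} \textbf{130} (2020), 1074--1102. arXiv:1806.02044.

\bibitem{Sch} H. H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, New York, 1974.

\end{thebibliography}

\end{document}
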